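\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caR}{\mathcal{R}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\begin{document}

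\title[Box integrals and multiple polylogarithms]{Box integrals in every dimension and multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The box integrals $B_n(s)$ and $\Delta_n(s)$ are the moments of the distance from a random point of the unit $n$-cube to a vertex and to a second random point. Closed forms for all integers $s$ were known for $n\le 5$. We show that, in every dimension and for every polytope with algebraic vertices, such moments are algebraic linear combinations of multiple polylogarithm values of weight at most $\lceil n/2\rceil$. This settles the hyperclosure problem of Bailey, Borwein and Crandall in dimension six, and for odd $s$ in dimension seven. For a box with one variable side, we prove that classical polylogarithms express the mean distance to a vertex exactly when $n\le 7$, and that no hypergeometric formula exists when $n\ge 12$.
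\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
The \emph{box integrals} are
\[
B_n(s)=\int_{[0,1]^n}|x|^s\,dx,\qquad
\Delta_n(s)=\int_{[0,1]^n}\int_{[0,1]^n}|x-x'|^s\,dx\,dx'.
\]
They continue meromorphically in $s$. The only pole of $B_n$ is $s=-n$, and the poles of $\Delta_n$ are the integers in $[-2n,-n]$. The mean distances $B_n(1)$ and $\Delta_n(1)$ are classical quantities of geometric probability \cite{ABDM}. For instance, $\Delta_3(1)$ is Robbins' constant \cite{Ro}, an algebraic combination of $1$, $\pi$ and two logarithms.

Bailey, Borwein and Crandall \cite{BBC1,BBC2} raised the problem of evaluating these integrals in closed form at all integers $s$. To make the question precise they introduced the \emph{ring of hyperclosure}, see also \cite{BC}. It is generated by the values of the series $\sum_j c_jz^j$, where $z$ is algebraic, $c_0\in\Q$, and $c_{j+1}/c_j$ is a rational function of $j$ with rational coefficients. Its elements are called \emph{hyperclosed}. They proved that the box integrals are hyperclosed for $n\le4$, and reduced the case $n=5$ to a single integral. Borwein, Chan and Crandall \cite{BCC} evaluated that integral, and showed that $B_6(s)$ is hyperclosed for even $s$. To our knowledge this is where the problem has remained, with no general closed form for $n\ge6$.

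The following formula (Example \ref{ex:six}) shows the difficulty:
\begin{multline}\label{eq:B6}
B_6(-5)=30\int_{z_1\ge z_2\ge z_3\ge1}
\frac{dz_1}{(z_1+4)\sqrt{(z_1+5)(z_1+3)}}\\
\times\frac{dz_2}{(z_2+2)\sqrt{(z_2+3)(z_2+1)}}\,
\frac{dz_3}{z_3\sqrt{z_3+1}}.
\end{multline}
Two features of it persist in higher dimension.
\begin{itemize}
\item No change of the variable $z$ removes all the square roots. The three forms live on a curve of genus one, and the genus grows with $n$.
\item The forms are logarithmic on that curve, but this is not enough. Iterated integrals of logarithmic forms in positive genus are not expected to be polylogarithmic in general, see \cite{BD}.
\end{itemize}

\subsection*{Closed forms for distance integrals}
Let $\caP_w$ be the $\overline\Q$-vector space spanned by the products of multiple polylogarithms at algebraic points of total weight at most $w$ (Definition \ref{df:P}). Put
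\[
w(n,s)=\begin{cases}\lfloor n/2\rfloor,&\text{if $s$ is odd},\\
\lceil n/2\rceil,&\text{if $s$ is even}.\end{cases}
\]
Our first result covers all dimensions and all polytopes.

\begin{mainthm}
Let $P,P'\subset\R^n$ be convex polytopes of dimension $n$ with algebraic vertices, and let $s$ be an integer.
\begin{enumerate}
\item Let $f$ be a polynomial with real algebraic coefficients and no homogeneous component of degree $-n-s$. Then
\[
\int_P f(x)\,|x|^s\,dx\in\caP_{w(n,s)}.
\]
For $s\le -n$ the integral is defined by analytic continuation.
\item If $s>-n$, then $\int_P\int_{P'}|x-x'|^s\,dx'\,dx\in\caP_{w(n,s)}$.
\end{enumerate}
\end{mainthm}

The weight is about half the number of integrations. Since multiple polylogarithms of weight at most three reduce to classical ones, we obtain the following.

\begin{corA}
At every integer $s$ that is not a pole, $B_n(s)$ and $\Delta_n(s)$ belong to $\caP_{w(n,s)}$. If $n\le6$, or if $n=7$ and $s$ is odd, they are polynomials over $\overline\Q$ in values of $\log$, $\Li_2$ and $\Li_3$ at algebraic points. In particular they are hyperclosed.
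\end{corA}

To see how far such formulas can go, we let one side of the box vary and set
\[
B_n(s;\lambda)=\int_{[0,1]^{n-1}\times[0,\lambda]}|x|^s\,dx,\qquad\lambda>0.
\]
We say that a function of $\lambda$ is \emph{expressible} by a family of analytic functions if, on some interval, it is a polynomial in algebraic functions and in functions $\Phi\circ\varphi$, where $\Phi$ is a branch of a member of the family and $\varphi$ is algebraic. Arbitrary complex constants are allowed.

\begin{thmB}
Let $n\ge2$, and let $s>-n$ be an integer that is odd or negative.
\begin{enumerate}
\item The function $B_n(s;\lambda)$ is expressible by the logarithm and the classical polylogarithms if and only if $w(n,s)\le3$.
\item If $w(n,s)\ge6$, it is not expressible by the hypergeometric functions ${}_pF_q$, $p\le q+1$, with arbitrary complex parameters.
\end{enumerate}
\end{thmB}

For $s=1$ these conditions read $n\le7$ and $n\ge12$. Theorem B concerns identities in $\lambda$. We do not decide whether the individual numbers $B_n(s)$ and $\Delta_n(s)$ are all hyperclosed when $w(n,s)\ge4$; a negative answer would be a transcendence statement. We also leave open the weights $4$ and $5$ in part \textit{(ii)}.

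\subsection*{Main ingredients of the proof}
The divergence theorem moves an integral over a polytope to its faces. This step is standard, see \cite{La} and, for the cube, \cite{BBC2}. It leaves iterated integrals like \eqref{eq:B6}, and we need one tool to evaluate them and another to bound their complexity from below.

\subsubsection*{Chains of square roots}
In \eqref{eq:B6}, consecutive forms share a linear factor under the root sign. We lift each variable $z_j$ to a vector $v_j\in\R^2$, and choose the scales so that the shared factor takes the same value on $v_j$ and $v_{j+1}$. These conditions are linear. They turn the domain into a simplex, and they cancel every square root but one (Proposition \ref{prop:lin}). The resulting integral can be computed one variable at a time, as in the work of Aomoto \cite{Ao2} and Brown \cite{Br}.

The closest earlier results concern non-Euclidean volumes, and one of our two basic integrals is the volume of a spherical polytope. Aomoto \cite{Ao1} wrote such volumes as iterated integrals, and Goncharov \cite{Go} related them to mixed Tate motives. Kellerhals \cite{Ke} expressed hyperbolic volumes in dimension five by trilogarithms. Rudenko \cite{Ru} gave an explicit formula in multiple polylogarithms for hyperbolic orthoschemes in all odd dimensions, which was applied to one-loop Feynman integrals in \cite{RSVV}. Thus the polylogarithmic nature of these volumes is due to Rudenko. The substitution above is a different and short route to it. It treats both basic integrals at once and needs no analytic continuation.

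\subsubsection*{Monodromy}
Let $U$ be the unipotent radical of the algebraic monodromy group of a function. The group $[U,U]$ is abelian for a classical polylogarithm, and nilpotent of class at most two for a hypergeometric function. For $B_n(s;\lambda)$ its class grows with $n$. Excluding formulas by monodromy is the method of topological Galois theory \cite{Kh}. For classical polylogarithms, obstructions of this kind go back to Wojtkowiak \cite{Wo}.

\subsection*{Layout}
In \S\ref{sec:prelim} we collect the facts on iterated integrals that we use. In \S\ref{sec:linear} we evaluate integrals over a simplex with linear denominators and at most one square root, and in \S\ref{sec:chains} we reduce chains of square roots to that case. The Main Theorem and Corollary A are proved in \S\ref{sec:main}, and Theorem B in \S\ref{sec:monodromy}.

\section{Preliminaries}\label{sec:prelim}

The material of this section is classical. We fix a real closed subfield $k\subset\R$ and put $K=k(i)$, which is algebraically closed. The Main Theorem is the case $K=\overline\Q$. We prove it for every $k$, because Theorem B needs this generality.

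\subsection{Multiple polylogarithm values}
Let $a,b\in\C$, and let $e_1,\dots,e_r$ lie outside the open segment from $a$ to $b$, with $e_1\ne a$ and $e_r\ne b$. The iterated integral along that segment,
\[
I(a;e_1,\dots,e_r;b)=\int_{a<z_1<\dots<z_r<b}\frac{dz_1}{z_1-e_1}\cdots\frac{dz_r}{z_r-e_r},
\]
converges. It is a \emph{multiple polylogarithm} of \emph{weight} $r$. For $r=0$ it equals $1$. We use freely the shuffle product and the formulas for composition and reversal of paths \cite{Ch}.

\begin{df}\label{df:P}
We denote by $\caP_w$ the $K$-span of the products of such integrals, with all points in $K$ and total weight at most $w$.
\end{df}

Thus $\caP_0=K$ and $\caP_v\caP_w\subset\caP_{v+w}$. The space $\caP_1$ contains every logarithm of every element of $K^\times$, in particular $\pi i$.

\subsection{Hyperlogarithmic functions}
Let $J$ be a bounded open interval with endpoints in $k$. All subdivisions of $J$ will be by finitely many points of $k$, and we ignore the values of functions at those points.

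\begin{df}\label{df:H}
A function belongs to $\caH_w(J)$ if, on each interval $(a,b)$ of some subdivision of $J$, it is a finite sum of terms
\begin{equation}\label{eq:term}
p\,\rho(x)\,I(x_0;e_1,\dots,e_r;x),\qquad r\le w,\quad p\in\caP_{w-r}.
\end{equation}
Here $x_0\in k\cap(a,b)$, $e_j\in K\smallsetminus(a,b)$, and $\rho\in K(x)$ has no pole in $(a,b)$.
\end{df}

By composition of paths, $x_0$ can be moved and the subdivision can be refined. Hence $\caH_w(J)$ is a $K(x)$-vector space.

\begin{lem}\label{lem:prim}
Let $g\in\caH_w(J)$.
\begin{enumerate}
\item On each interval $(a,b)$ as above, the function $\int_{x_0}^xg$ is a finite sum of terms \eqref{eq:term} with $w+1$ in place of $w$.
\item If $g$ is integrable, then $\int_Jg\in\caP_{w+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{eq:term} write $\rho=\rho_1'+\sum_e c_e/(x-e)$. Each simple pole lengthens the iterated integral by one. For $\rho_1'$ we integrate by parts and use induction on $r$. This proves \textit{(i)}.

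For \textit{(ii)}, put $u=b-x$. We claim that for small $u>0$ there is a convergent expansion
\begin{equation}\label{eq:exp}
I(x_0;e_1,\dots,e_r;x)=\sum_{j=0}^r\sum_{l\ge0}c_{jl}\,u^l\log^ju,\qquad c_{jl}\in\caP_{r-j}.
\end{equation}
Termwise integration gives this by induction on $r$, except for the assertion on $c_{00}$. If $e_r\ne b$, then $c_{00}=I(x_0;e_1,\dots,e_r;b)$. In general, the shuffle product writes the left side as a homogeneous polynomial in integrals whose last letter is not $b$ and in $I(x_0;b;x)=\log u-\log(b-x_0)$. The coefficient $c_{00}$ is multiplicative, so the claim follows.

By \textit{(i)} and \eqref{eq:exp}, near $b$ the function $\int_{x_0}^xg$ is a polynomial in $\log u$ whose coefficients are Laurent series in $u$ with coefficients in $\caP_{w+1}$. It has a finite limit at $b$, and this limit must be its constant term. The same holds at $a$. Summing over the subdivision gives \textit{(ii)}.
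\end{proof}

\subsection{Weight at most three}
The next result goes back to Kummer, see \cite[Chapter 8]{Le}.

\begin{lem}\label{lem:three}
Every element of $\caP_3$ is a polynomial over $K$ in values of $\log$, $\Li_2$ and $\Li_3$ at points of $K$. If $K=\overline\Q$, it is hyperclosed.
\end{lem}

\begin{proof}
After cutting the path at its midpoint $x_0$, it is enough to treat the limit of $I(x_0;e_1,\dots,e_r;x)$, $r\le3$, at an endpoint. Write iterated integrals as words in forms $\alpha,\beta,\gamma$ of the shape $dz/(z-e)$. We have
\begin{gather*}
\textstyle\int\alpha\beta\gamma=\int\alpha\beta\cdot\int\gamma-\int(\alpha\gamma+\gamma\alpha)\beta,\\
\alpha\gamma+\gamma\alpha=\alpha\alpha+\gamma\gamma-(\alpha-\gamma)(\alpha-\gamma).
\end{gather*}
So we only need the integrals $\int_{x_0}^x\log^j(u)\,\beta$ with $j\le2$, where $u$ is a M\"obius function over $K$ with $u(x_0)=1$. In the coordinate $u$, the form $\beta$ is a combination of forms $du/(u-e)$. The form $\log^j(u)\,du/(u-e)$ has a primitive that is a polynomial over $\Q$ in $\log u$ and, if $e\neq0$, in the $\Li_l(u/e)$ with $l\le j+1$. We pass to the limit using the expansions of $\Li_l$ at $0$ and $1$, and the inversion formula at $\infty$.

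Algebraic numbers are hyperclosed, and so is $\Li_l(z)=z\sum_{j\ge0}z^j/(j+1)^l$ for algebraic $z$ in its domain of convergence. Every logarithm of an algebraic number has the form $N\Li_1(z)$ with $N\in\Z$ and $z$ small and algebraic. The inversion and monodromy formulas give the remaining values of $\Li_2$ and $\Li_3$.
\end{proof}

\section{Integrals with linear denominators}\label{sec:linear}

We write $\Sigma_r=\{y\in\R^r\mid y_i\ge0,\ y_1+\dots+y_r\le1\}$ for the standard simplex.

\subsection{Rational integrands}
Let $\ell_1,\dots,\ell_N\in k(x)[y_1,\dots,y_r]$ have degree at most one in $y$. Assume that, for every $x\in J$, they are defined and have no zero on $\Sigma_r$. Put
\[
\caR=k(x)[y_1,\dots,y_r,\ell_1^{-1},\dots,\ell_N^{-1}].
\]
We need the top degree case of Brieskorn's theorem on arrangements \cite{Bri}.

\begin{lem}\label{lem:pf}
Modulo $\sum_j\partial_{y_j}\caR$, the $k(x)$-vector space $\caR$ is spanned by the elements $1/(\ell_{i_1}\cdots\ell_{i_r})$ for which $\ell_{i_1},\dots,\ell_{i_r}$ have independent linear parts.
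\end{lem}

\begin{proof}
Consider a fraction with denominator $\prod\ell_i^{a_i}$. If the $\ell_i$ with $a_i>0$ have dependent linear parts, they satisfy a nontrivial relation $\sum c_i\ell_i=c_0$ over $k(x)$. If $c_0\ne0$, we multiply by $1=\sum c_i\ell_i/c_0$, which lowers $\sum a_i$. If $c_0=0$, let $i_0$ be the least index with $c_{i_0}\ne0$, and multiply by $1=-\sum_{i>i_0}c_i\ell_i/(c_{i_0}\ell_{i_0})$. This preserves $\sum a_i$ and raises $(a_i)$ in the lexicographic order. The process therefore ends with denominators whose distinct factors have independent linear parts.

Complete these factors to a system of affine coordinates. The fraction becomes a combination of Laurent monomials that lie in $\caR$. Such a monomial is a partial derivative of an element of $\caR$ unless all its exponents are $-1$.
\end{proof}

\begin{prop}\label{prop:rational}
For $R\in\caR$, the function $x\mapsto\int_{\Sigma_r}R(x,y)\,dy$ belongs to $\caH_r(J)$.
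\end{prop}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being clear. We subdivide $J$ at the poles of the elements of $k(x)$ that occur.

Suppose first that $R$ and the $\ell_i$ do not depend on $x$. Then
\[
\int_{\Sigma_r}R\,dy=\int_0^1t^{r-1}\int_{\Sigma_{r-1}}R\Big(ty_1,\dots,ty_{r-1},t\big(1-\textstyle\sum_{i<r}y_i\big)\Big)\,dy\,dt .
\]
This number lies in $\caP_r$, by the induction hypothesis and Lemma \ref{lem:prim}.

In general, Stokes' theorem and the induction hypothesis show that the integral of an element of $\sum_j\partial_{y_j}\caR$ lies in $\caH_{r-1}(J)$. By Lemma \ref{lem:pf}, it remains to treat
\[
g(x)=\int_{\Sigma_r}\theta_0,\qquad\theta_0=d_y\log\ell_{i_1}\wedge\dots\wedge d_y\log\ell_{i_r}.
\]
On $J\times\Sigma_r$ write $d\log\ell_{i_1}\wedge\dots\wedge d\log\ell_{i_r}=\theta_0+dx\wedge\theta_1$. This form is closed, so $\partial_x\theta_0=d_y\theta_1$. The coefficients of $\theta_1$ lie in $\caR$, hence $g'\in\caH_{r-1}(J)$. By the first case, $g(x_0)\in\caP_r$ for all $x_0\in k\cap J$. Lemma \ref{lem:prim} now gives $g\in\caH_r(J)$.
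\end{proof}

\subsection{One square root}

\begin{prop}\label{prop:oneroot}
Let $q,q',\ell_1,\dots,\ell_N\in k[y_1,\dots,y_r]$ have degree at most one. Assume that the $\ell_i$ are positive on $\Sigma_r$, and that $q$ and $q'$ are positive on the interior of $\Sigma_r$ and not proportional. Then
\[
\int_{\Sigma_r}\frac{dy}{\ell_1\cdots\ell_N\sqrt{qq'}}\in\caP_r .
\]
\end{prop}

\begin{proof}
The zero sets of $q$ and $q'$ are disjoint or transversal, so the integral converges. The function $\tau=\sqrt{q'}/(\sqrt q+\sqrt{q'})$ maps the interior of $\Sigma_r$ to $(0,1)$. Its level sets are cut out by the affine functions
\[
\phi_\tau=(1-\tau)^2q'-\tau^2q .
\]
After renumbering the variables, we may assume that the coefficient $\kappa(\tau)\in k[\tau]$ of $y_r$ in $\phi_\tau$ is not zero. Outside finitely many level sets, $(\tau,y_1,\dots,y_{r-1})$ are then coordinates. Differentiating $\phi_\tau=0$ gives
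\[
\kappa(\tau)\frac{\partial y_r}{\partial\tau}=2\big((1-\tau)q'+\tau q\big)=2\sqrt{qq'} .
\]
Therefore the integral equals
\begin{equation}\label{eq:slice}
\int_0^1\frac{2}{|\kappa(\tau)|}\int_{\Pi(\tau)}\frac{dy_1\cdots dy_{r-1}}{\ell_1\cdots\ell_N}\,d\tau,
\qquad\Pi(\tau)=\Sigma_r\cap\{\phi_\tau=0\}.
\end{equation}

Subdivide $(0,1)$ so that, on each interval, $\kappa(\tau)$ and the values of $\phi_\tau$ at the vertices of $\Sigma_r$ have constant signs. On such an interval the polytope $\Pi(\tau)$ has constant combinatorial type, and its vertices have coordinates in $k(\tau)$. Its barycentric subdivision consists of simplices with the same property. Parametrize those of dimension $r-1$ affinely by $\Sigma_{r-1}$. Proposition \ref{prop:rational} shows that the integrand of the outer integral in \eqref{eq:slice} lies in $\caH_{r-1}((0,1))$. We conclude by Lemma \ref{lem:prim}.
\end{proof}

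\section{Chains of square roots}\label{sec:chains}

\begin{df}\label{df:chain}
A \emph{chain} of length $r\ge1$ consists of polynomials $A_0,\dots,A_r$ and $L_1,\dots,L_r$ in $k[t]$, of degree at most one, such that
\begin{enumerate}
\item they are positive on $[0,1]$, except that $A_0$ and $A_r$ may vanish at $t=0$;
\item $A_0$ and $A_1$ are not proportional.
\end{enumerate}
The associated \emph{chain integral} is
\begin{equation}\label{eq:chain}
\int_{0<t_1<\dots<t_r<1}\ \prod_{j=1}^r\frac{dt_j}{L_j(t_j)\sqrt{A_{j-1}(t_j)A_j(t_j)}} .
\end{equation}
\end{df}

For a polynomial $A$ of degree at most one and $v=(\alpha,\beta)\in\R^2$, put $A[v]=A(0)\alpha+A(1)\beta$. Thus $A[\rho(1-t,t)]=\rho A(t)$. For $y=(y_0,\dots,y_r)$ and $1\le j\le r$, define
\begin{equation}\label{eq:v}
v_j(y)=\Big(y_r+\sum_{j\le i<r}A_i(1)\,y_i,\ \ y_0+\sum_{0<i<j}A_i(0)\,y_i\Big).
\end{equation}
On $\Sigma_r$ we set $y_0=1-y_1-\dots-y_r$.

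\begin{prop}\label{prop:lin}
The chain integral \eqref{eq:chain} equals
\begin{equation}\label{eq:linear}
\int_{\Sigma_r}\frac{dy_1\cdots dy_r}{L_1[v_1]\cdots L_r[v_r]\,\sqrt{A_0[v_1]\,A_r[v_r]}} .
\end{equation}
\end{prop}

\begin{proof}
Write a point of $(\R_{>0}^2)^r$ as $v_j=(\alpha_j,\beta_j)=\rho_j(1-t_j,t_j)$, and put
\[
\varepsilon_j=A_j[v_{j+1}]-A_j[v_j]=\rho_{j+1}A_j(t_{j+1})-\rho_jA_j(t_j),\qquad 0<j<r.
\]
Let $V$ be the subset on which all $\varepsilon_j$ vanish and $t_1<\dots<t_r$. We compare two systems of coordinates on $V$.

The equations $\varepsilon_j=0$ determine $\rho_2,\dots,\rho_r$. So $V$ is parametrized by $\rho_1>0$ and $0<t_1<\dots<t_r<1$. On the other hand, $\varepsilon_j=0$ means that
\[
v_{j+1}-v_j=y_j\big(-A_j(1),A_j(0)\big)
\]
for some $y_j\in\R$, and in that case
\[
\rho_j\rho_{j+1}(t_{j+1}-t_j)=\det(v_j,v_{j+1})=y_jA_j[v_j].
\]
Hence $t_j<t_{j+1}$ if and only if $y_j>0$. Setting $y_0=\beta_1$ and $y_r=\alpha_r$, we see that \eqref{eq:v} is a bijection from $\R_{>0}^{r+1}$ to $V$.

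To find the Jacobian, choose $u_j\in\R^2$ with $A_j[u_j]=1$, and extend $y_j$ to all of $(\R^2)^r$ by
\[
v_{j+1}-v_j=y_j\big(-A_j(1),A_j(0)\big)+\varepsilon_ju_j .
\]
The two vectors on the right have determinant $-1$. So the linear coordinates $(y,\varepsilon)$ preserve the Lebesgue measure, and
\[
dy\,d\varepsilon=\prod_{j=1}^r\rho_j\,d\rho_j\,dt_j
=\frac{\rho_1\cdots\rho_r}{\prod_{0<j<r}A_j(t_{j+1})}\,d\rho_1\,dt\,d\varepsilon .
\]
On $V$ this gives
\begin{equation}\label{eq:jac}
dy_0\cdots dy_r=\frac{\rho_1^2\cdots\rho_r^2}{\prod_{0<j<r}A_j[v_{j+1}]}\,\frac{d\rho_1}{\rho_1}\,dt .
\end{equation}
Also on $V$, the equalities $A_j[v_j]=A_j[v_{j+1}]$ give
\begin{multline}\label{eq:tel}
\prod_{j=1}^r\rho_j^2\,L_j(t_j)\sqrt{A_{j-1}(t_j)A_j(t_j)}\\
=\sqrt{A_0[v_1]A_r[v_r]}\ \prod_{j=1}^rL_j[v_j]\prod_{0<j<r}A_j[v_{j+1}] .
\end{multline}
Let $f(t)$ and $F(y)$ be the integrands of \eqref{eq:chain} and \eqref{eq:linear}. Then \eqref{eq:jac} and \eqref{eq:tel} yield
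\[
F(y)\,dy_0\cdots dy_r=\frac{d\rho_1}{\rho_1}\,f(t)\,dt .
\]
We integrate this identity over the region $1\le y_0+\dots+y_r\le2$. Since $F$ is homogeneous of degree $-r-1$, the left side gives $\log 2$ times \eqref{eq:linear}. For fixed $t$, the sum $y_0+\dots+y_r$ is proportional to $\rho_1$. So the right side gives $\log2$ times \eqref{eq:chain}.
\end{proof}

\begin{thm}\label{thm:chain}
A chain integral of length $r$ belongs to $\caP_r$.
\end{thm}

\begin{proof}
We check that Proposition \ref{prop:oneroot} applies to \eqref{eq:linear}. On $\Sigma_r$, each $v_j$ is nonzero and has nonnegative coordinates, so $L_j[v_j]>0$. In the interior both coordinates are positive, so $q=A_0[v_1]$ and $q'=A_r[v_r]$ are positive there. For $r=1$, these two forms are not proportional by Definition \ref{df:chain}. For $r\ge2$, their coefficients of $y_0$ and $y_1$ have determinant
\[
A_r(1)\big(A_0(1)A_1(0)-A_0(0)A_1(1)\big)\ne0 .\qedhere
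\]
\end{proof}

\section{Main construction}\label{sec:main}

All polytopes in this section are convex and have vertices in $k^n$.

\subsection{Passing to the faces}
Let $F\subset\R^n$ be a polytope of dimension $m$, with its Euclidean measure. Let $o_F$ be the point of the affine hull of $F$ nearest to the origin, and put $h_F=|o_F|^2$. For a facet $G$ of $F$, let $\nu_G$ be the outer unit normal in that affine hull, and put $d_{F,G}=\langle x-o_F,\nu_G\rangle$ for any $x\in G$. These numbers lie in $k$, and
\begin{equation}\label{eq:h}
h_G=h_F+d_{F,G}^2 .
\end{equation}

Let $c>-h_F$. On $F$ we write $y=x-o_F$ and $Q=c+|x|^2=c+h_F+|y|^2$. If $f$ is homogeneous of degree $e$ in $y$, then
\begin{equation}\label{eq:div1}
\Div\big(fQ^{s/2}y\big)=(m+e+s)fQ^{s/2}-s(c+h_F)fQ^{s/2-1}.
\end{equation}
If moreover $f$ is harmonic, then
\begin{equation}\label{eq:div2}
\Div\big(Q^{s/2+1}\nabla f\big)=e(s+2)fQ^{s/2}.
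\end{equation}
Put $C_F(s,c)=\int_FQ^{s/2}$, so that $\partial_cC_F(s,c)=\frac s2C_F(s-2,c)$. For $m\ge1$, the divergence theorem applied to \eqref{eq:div1} gives
\begin{equation}\label{eq:rec}
(m+s)C_F(s,c)-2(c+h_F)\,\partial_cC_F(s,c)=\sum_Gd_{F,G}\,C_G(s,c).
\end{equation}

\subsection{The two basic integrals}

\begin{df}
The \emph{basic integrals} of $F$ are
\[
S_F(c)=\sqrt{c+h_F}\;C_F(-m-1,c),\qquad T_F(c)=C_F(-m,c).
\]
\end{df}

If $F$ is a point, then $S_F=1$. For $m\ge1$, both functions tend to $0$ as $c\to\infty$. The number $S_F(c)$ is the volume of a spherical polytope, and \eqref{eq:S} below is a case of Schl\"afli's formula.

\begin{lem}\label{lem:ode}
Let $G$ run over the facets of $F$, and $H$ over the facets of $G$. Then
\begin{align}
T_F'&=-\frac12\sum_G\frac{d_{F,G}\,S_G}{(c+h_F)\sqrt{c+h_G}}&&(m\ge1),\label{eq:T}\\
S_F'&=-\frac1{2(m-1)}\sum_{G,H}\frac{d_{F,G}\,d_{G,H}\,S_H}{(c+h_G)\sqrt{(c+h_H)(c+h_F)}}&&(m\ge2),\label{eq:S}\\
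S_F'&=-\frac12\sum_G\frac{d_{F,G}}{(c+h_G)\sqrt{c+h_F}}&&(m=1).\label{eq:S1}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:T} is \eqref{eq:rec} for $s=-m$. For $s=-m-1$, equation \eqref{eq:rec} becomes
\[
S_F'=-\frac1{2\sqrt{c+h_F}}\sum_Gd_{F,G}\,C_G(-m-1,c).
\]
If $m=1$, this is \eqref{eq:S1}. If $m\ge2$, we have $C_G(-m-1,c)=-2T_G'/(m-1)$, and we apply \eqref{eq:T} to $G$.
\end{proof}

\begin{prop}\label{prop:basic}
If $m\ge1$ and $h_F>0$, then
\[
S_F(0)\in\caP_{\lceil m/2\rceil},\qquad T_F(0)\in\caP_{\lfloor m/2\rfloor+1}.
\]
In other words, $C_F(s,0)\in\caP_{w(m+1,s)}$ for $s=-m-1$ and $s=-m$.
\end{prop}

\begin{proof}
Integrate the equations of Lemma \ref{lem:ode} repeatedly from $c$ to $\infty$. This writes $S_F(0)$ and $T_F(0)$ as $k$-linear combinations, indexed by the complete flags of faces of $F$, of integrals
\begin{equation}\label{eq:z}
\int_{z_1>\dots>z_r>0}\ \prod_{j=1}^r\frac{dz_j}{b_j(z_j)\sqrt{a_{j-1}(z_j)a_j(z_j)}} .
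\end{equation}
Each use of \eqref{eq:S} lowers the dimension by two. Thus $r=\lceil m/2\rceil$ for $S_F$, and $r=1+\lceil(m-1)/2\rceil=\lfloor m/2\rfloor+1$ for $T_F$. Each $a_j$ and $b_j$ equals $z+h_E$ for a face $E$ of the flag, with two exceptions: $a_0=1$ if \eqref{eq:S1} is used, and $a_r=1$ if \eqref{eq:T} is used.

A flag contributes only if all its numbers $d$ are nonzero. By \eqref{eq:h}, its numbers $h_E$ are then positive and distinct, so $a_0$ and $a_1$ are not proportional. Now substitute $z=(1-t)/t$. We have
\[
|dz|=\frac{dt}{t^2},\qquad z+h=\frac{1-t+ht}t,\qquad 1=\frac tt .
\]
The powers of $t$ in the denominators cancel, and \eqref{eq:z} becomes a chain integral of length $r$. Theorem \ref{thm:chain} finishes the proof.
\end{proof}

\subsection{Arbitrary exponents and polynomial weights}

\begin{prop}\label{prop:face}
Let $F$ have dimension $m$, with $h_F>0$. For all $f\in k[x_1,\dots,x_n]$ and $s\in\Z$, we have $\int_Ff\,|x|^s\in\caP_{w(m+1,s)}$.
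\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ the integral lies in $k$. Let $m\ge1$ and take $c=0$. Every polynomial in $y$ is a sum of products of a power of $Q$ and a homogeneous harmonic polynomial. Since $w(m+1,s)$ depends on $s$ only through its parity, we may assume that $f$ is homogeneous and harmonic in $y$, of degree $e$.

Fix the parity of $s$. Put $N(s)=\int_FfQ^{s/2}$, and write $\equiv$ for congruence modulo $\caP_{w(m+1,s)}$. Integrate \eqref{eq:div1} and \eqref{eq:div2} over $F$. The boundary terms lie in $\caP_{w(m,s)}$ by induction, so
\begin{equation}\label{eq:cong}
(m+e+s)N(s)\equiv s\,h_FN(s-2),\qquad e(s+2)N(s)\equiv0 .
\end{equation}

Suppose that $e\ge1$. The second congruence gives $N(s)\equiv0$ for $s\ne-2$. The first then gives $N(-2)\equiv0$, unless $m=e=1$. In that case $N(-2)$ is a multiple of $\int y\,dy/(h_F+y^2)$, which lies in $\caP_1=\caP_{w(2,-2)}$.

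Suppose that $e=0$, and let $s_0\in\{-m,-m-1\}$ have the parity of $s$. Proposition \ref{prop:basic} gives $N(s_0)\equiv0$. For $s>s_0$ we have $m+s\ne0$, and for $s\le s_0$ we have $s\,h_F\ne0$. So the first congruence in \eqref{eq:cong} carries this conclusion to all larger and all smaller $s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For \textit{(i)} we may assume that $f$ is homogeneous of degree $e\neq -n-s$. For $\operatorname{Re}s>0$, the divergence theorem gives
\begin{equation}\label{eq:cone}
(n+e+s)\int_Pf\,|x|^s=\sum_{G,\ d_{P,G}\ne0}d_{P,G}\int_Gf\,|x|^s .
\end{equation}
The facets in the sum have $h_G=d_{P,G}^2>0$. So the right side is entire in $s$, and \eqref{eq:cone} provides the analytic continuation. At an integer $s$, the right side lies in $\caP_{w(n,s)}$ by Proposition \ref{prop:face}.

The integral in \textit{(ii)} equals $\int_{P-P'}\vol\big(P\cap(P'+z)\big)\,|z|^s\,dz$. The volume is that of the fiber over $z$ of the linear map $P\times P'\to P-P'$. Subdivide $P-P'$ into polytopes compatibly with the images of all faces of $P\times P'$. Over the interior of each piece, the fibers have constant combinatorial type and their vertices are affine functions of $z$ defined over $k$. Their volume is thus a polynomial over $k$, and \textit{(i)} applies to each piece.
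\end{proof}

\begin{proof}[Proof of Corollary A]
We have $\Delta_n(s)=2^n\int_{[0,1]^n}\prod_i(1-x_i)\,|x|^s\,dx$. The weight $\prod_i(1-x_i)$ has components of degrees $0,\dots,n$, each of constant sign on the cube. By \eqref{eq:cone}, the integers excluded by the Main Theorem are therefore exactly the poles. The same is true for $B_n$. In the cases listed we have $w(n,s)\le3$, so Lemma \ref{lem:three} applies.
\end{proof}

\begin{ex}\label{ex:six}
Write $C_m$, $S_m$ and $T_m$ for the integrals attached to $F=[0,1]^m\subset\R^m$. Equation \eqref{eq:cone} gives $(n+s)B_n(s)=nC_{n-1}(s,1)$. Lemma \ref{lem:ode} becomes
\begin{equation}\label{eq:cube}
\begin{gathered}
T_m'(c)=-\frac m2\,\frac{S_{m-1}(c+1)}{c\sqrt{c+1}},\qquad
S_1'(c)=-\frac1{2(c+1)\sqrt c},\\
S_m'(c)=-\frac m2\,\frac{S_{m-2}(c+2)}{(c+1)\sqrt{c(c+2)}}\quad(m\ge2).
\end{gathered}
\end{equation}
Since $B_6(-5)=6\,T_5(1)$, this proves \eqref{eq:B6}. With $t=1/z$ we get the chain
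\[
(A_0,\dots,A_3)=(1+5t,\,1+3t,\,1+t,\,t),\qquad(L_1,L_2,L_3)=(1+4t,\,1+2t,\,1).
\]
By Proposition \ref{prop:lin}, $B_6(-5)=30\int_{\Sigma_3}dy/(\ell_1\ell_2\sqrt{qq'})$, where
\begin{align*}
\ell_1&=5y_0+4y_1+2y_2+y_3,&q&=6y_0+4y_1+2y_2+y_3,\\
\ell_2&=3y_0+3y_1+2y_2+y_3,&q'&=y_0+y_1+y_2 .
\end{align*}
\end{ex}

\begin{rmk}
Equation \eqref{eq:rec} expresses $C_6(s,1)$, for even $s\le-8$, by integrals over faces of dimension five. These lie in $\caP_3$. For even $s\ge0$ the box integrals are rational. So $B_7(s)$ is hyperclosed at every integer $s\ne-7$, except possibly at $s=-2,-4,-6$.
\end{rmk}

\section{Monodromy of box integrals}\label{sec:monodromy}

\subsection{Two classes of functions}
We consider holomorphic germs $\Phi$ that continue along all paths in the complement of a finite subset of $\C$, and whose branches span a finite-dimensional space $V(\Phi)$. For a finite-dimensional complex representation $V$ of a group, let $U(V)$ be the unipotent radical of the Zariski closure of the image.

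\begin{df}
For $r=1,2$, the germ $\Phi$ belongs to $\caC_r$ if the commutator subgroup of $U(V(\Phi))$ is nilpotent of class at most $r$.
\end{df}

\begin{lem}\label{lem:closed}
The class $\caC_r$ contains the algebraic functions. It is stable under sums, products, differentiation, and substitution of an algebraic function for the variable.
\end{lem}

\begin{proof}
A surjection of complex linear algebraic groups maps the unipotent radical onto the unipotent radical. Hence $U(V_1\oplus V_2)\subset U(V_1)\times U(V_2)$, and $U(V')$ is a quotient of $U(V)$ whenever $V'$ is a subquotient of a tensor power of $V$. This proves stability under sums, products and differentiation. Moreover, $U(V)$ does not change on restriction to a subgroup of finite index. In particular it is trivial for an algebraic function.

Let $\Phi\in\caC_r$ have singular set $E$, and let $\varphi$ be algebraic and not constant. Choose a finite Galois covering $Y$ of a Zariski open subset of $\C$ on which all conjugates of $\varphi$ are maps $\varphi_\sigma\colon Y\to\C\smallsetminus E$. As a representation of $\pi_1(Y)$, the space $V(\Phi\circ\varphi)$ is a subquotient of $\bigoplus_\sigma\varphi_\sigma^*V(\Phi)$. Each $\varphi_\sigma$ is a dominant morphism of smooth curves, so the image of $\pi_1(Y)$ has finite index in $\pi_1(\C\smallsetminus E)$. The preceding remarks give $\Phi\circ\varphi\in\caC_r$.
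\end{proof}

\begin{lem}\label{lem:hyp}
The logarithm and the classical polylogarithms belong to $\caC_1$. Every function ${}_pF_q$ with $p\le q+1$ belongs to $\caC_2$.
\end{lem}

\begin{proof}
The monodromy acts on the span of $1,\log z,\dots,\log^lz$ through an abelian group, and it fixes $\Li_l$ modulo this span. So the commutator subgroup of its Zariski closure is abelian.

For $p\le q$, the function ${}_pF_q$ is entire. For $p=q+1$, let $V$ be the solution space of the hypergeometric equation. Its monodromy group is generated by the local monodromies $g_0$ and $g_1$ at $0$ and $1$. By Pochhammer's theorem, $g_1-1$ has rank at most one \cite[\S2]{BH}. Write $g_1u=u+\mu(u)v$ with $v\in V$ and $\mu\in V^*$. Let $M_1$ be the span of the vectors $g_0^jv$, $j\in\Z$, and put
\[
M_0=\{u\in M_1\mid\mu(g_0^ju)=0\text{ for all }j\in\Z\}.
\]
Both spaces are invariant. The element $g_1$ acts trivially on $M_0$ and on $V/M_1$, so the action on these two spaces is abelian.

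An invariant subspace of $M_1$ that is not contained in $M_0$ contains some $u$ with $\mu(u)\ne0$. It then contains $v$, and so equals $M_1$. Thus $M_1/M_0$ is irreducible or zero, and $U(V)$ acts trivially on it. Consequently the commutator subgroup of $U(V)$ acts trivially on the graded pieces of $0\subset M_0\subset M_1\subset V$. It is therefore nilpotent of class at most two.
\end{proof}

\subsection{The basic integrals of the cube}

\begin{prop}\label{prop:large}
Let $\Phi=S_m$ and $w=\lceil m/2\rceil$, or let $\Phi=T_m$ and $w=\lfloor m/2\rfloor+1$. If $w\ge2r+2$, then $\Phi\notin\caC_r$.
\end{prop}

\begin{proof}
Let $Y$ be the Galois covering of $\C\smallsetminus\{0,-1,\dots,-m\}$ defined by the functions $\sqrt{c+j}$, $0\le j\le m$, and put $\Gamma=\pi_1(Y)$. By \eqref{eq:cube} there are germs $\Phi_0=1,\Phi_1,\dots,\Phi_w=\Phi$ and holomorphic forms $\eta_1,\dots,\eta_w$ on $Y$ with
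\[
d\Phi_j=\Phi_{j-1}\,\eta_j .
\]
Each $\eta_j$ is a nonzero constant multiple of $dc/((c+g_j)\sqrt{p_j(c)})$. Here $g_1,\dots,g_w$ are distinct integers of the same parity, and $p_j$ is a product of one or two of the factors $c+g_j\pm1$. So $\eta_j$ has nonzero residues over $c=-g_j$, and no pole over $c=-g_l$ for $l\ne j$. It follows that the classes of the $\eta_j$ are linearly independent in $H^1(Y,\C)$.

The function $\Phi$ is the iterated integral $\int\eta_1\cdots\eta_w$ from a base point, plus a linear combination of shorter ones. Let $\mathfrak a$ be the augmentation ideal of $\C[\Gamma]$, acting by analytic continuation. By the composition formula for iterated integrals \cite{Ch}, the ideal $\mathfrak a^{w+1}$ annihilates $\Phi$, and
\begin{equation}\label{eq:chen}
(\gamma_1-1)\cdots(\gamma_w-1)\,\Phi=\prod_{j=1}^w\int_{\gamma_j}\eta_j,\qquad\gamma_j\in\Gamma .
\end{equation}
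The other branches of $\Phi$ satisfy the same equations up to signs. Hence $\Gamma$ acts unipotently on $V(\Phi)$. Its image has finite index in the monodromy group, so the Zariski closure of that image is $U(V(\Phi))$.

Consider the Lie monomial
\[
[[X_1,X_2],[X_3,X_4]]\quad(r=1),\qquad[[[X_1,X_2],[X_3,X_4]],[X_5,X_6]]\quad(r=2).
\]
Bracket it on the right with $X_{2r+3},\dots,X_w$ in turn, and expand the result as $\sum_\sigma c_\sigma X_{\sigma(1)}\cdots X_{\sigma(w)}$. We have $c_{\mathrm{id}}=1$. Let $\xi$ be the corresponding group commutator of loops $\gamma_1,\dots,\gamma_w$. Then
\[
\xi-1\equiv\sum_\sigma c_\sigma(\gamma_{\sigma(1)}-1)\cdots(\gamma_{\sigma(w)}-1)\pmod{\mathfrak a^{w+1}},
\]
and \eqref{eq:chen} gives
\[
(\xi-1)\Phi=\sum_\sigma c_\sigma\prod_{j=1}^w\int_{\gamma_{\sigma(j)}}\eta_j .
\]
The right side extends to a multilinear form on $H_1(Y,\C)$. It takes the value $1$ on classes dual to $\eta_1,\dots,\eta_w$. So it is nonzero for some choice of loops, and for this choice $\xi$ acts nontrivially. But $\xi$ lies in the $(r+1)$-st term of the lower central series of $[\Gamma,\Gamma]$. Hence $\Phi\notin\caC_r$.
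\end{proof}

\begin{proof}[Proof of Theorem B]
Put $m=n-1$, and suppose that $B_n(s;\lambda)\in\caC_r$. We have $\partial_\lambda B_n(s;\lambda)=C_m(s,\lambda^2)$, so $C_m(s,c)\in\caC_r$ by Lemma \ref{lem:closed}. Let $s_0\in\{-m,-m-1\}$ have the parity of $s$. Since $s\ge s_0$ and $s$ is odd or negative, $C_m(s_0,c)$ is a constant multiple of a derivative of $C_m(s,c)$. So the corresponding basic integral lies in $\caC_r$. Its number $w$ in Proposition \ref{prop:large} is $w(n,s)$, and therefore $w(n,s)\le2r+1$. In view of Lemmas \ref{lem:closed} and \ref{lem:hyp}, this proves \textit{(ii)} and the necessity in \textit{(i)}.

Now suppose that $w(n,s)\le3$. Let $\lambda_0>0$ be transcendental, and take for $k$ the real closure of $\Q(\lambda_0)$ in $\R$. By the Main Theorem over $k$ and Lemma \ref{lem:three}, the number $B_n(s;\lambda_0)$ is a polynomial over $K$ in values of $\log$, $\Li_2$ and $\Li_3$ at points of $K$.

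Every element of $K$ is the value at $\lambda_0$ of a holomorphic germ that is algebraic over $\Q(\lambda)$. If this germ is not constant, its value is transcendental, hence different from $0$ and $1$. So the formula for $B_n(s;\lambda_0)$ defines an expressible function on a disc around $\lambda_0$, which we may take with rational center and radius. Only countably many functions arise in this way. One of them therefore agrees with $B_n(s;\lambda)$ at uncountably many points of its disc. Both functions are analytic, so they agree on an interval.
\end{proof}

\begin{thebibliography}{ABDM}

\bibitem[ABDM]{ABDM} R.~S. Anderssen, R.~P. Brent, D.~J. Daley and P.~A.~P. Moran, \emph{Concerning $\int_0^1\cdots\int_0^1(x_1^2+\cdots+x_k^2)^{1/2}dx_1\cdots dx_k$ and a Taylor series method}, SIAM J. Appl. Math. \textbf{30} (1976), 22--30.

\bibitem[Ao1]{Ao1} K. Aomoto, \emph{Analytic structure of Schl\"afli function}, Nagoya Math. J. \textbf{68} (1977), 1--16.

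\bibitem[Ao2]{Ao2} K. Aomoto, \emph{Addition theorem of Abel type for hyper-logarithms}, Nagoya Math. J. \textbf{88} (1982), 55--71.

\bibitem[BBC1]{BBC1} D.~H. Bailey, J.~M. Borwein and R.~E. Crandall, \emph{Box integrals}, J. Comput. Appl. Math. \textbf{206} (2007), 196--208.

\bibitem[BBC2]{BBC2} D.~H. Bailey, J.~M. Borwein and R.~E. Crandall, \emph{Advances in the theory of box integrals}, Math. Comp. \textbf{79} (2010), 1839--1866.

\bibitem[BH]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[BCC]{BCC} J.~M. Borwein, O-Y. Chan and R.~E. Crandall, \emph{Higher-dimensional box integrals}, Experiment. Math. \textbf{19} (2010), 431--446.

\bibitem[BC]{BC} J.~M. Borwein and R.~E. Crandall, \emph{Closed forms: what they are and why we care}, Notices Amer. Math. Soc. \textbf{60} (2013), 50--65.

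\bibitem[Bri]{Bri} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp. 401, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem[Br]{Br} F. Brown, \emph{The massless higher-loop two-point function}, Comm. Math. Phys. \textbf{287} (2009), 925--958.

\bibitem[BD]{BD} F. Brown and C. Duhr, \emph{A double integral of dlog forms which is not polylogarithmic}, arXiv:2006.09413.

\bibitem[Ch]{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[Go]{Go} A.~B. Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. \textbf{12} (1999), 569--618.

\bibitem[Ke]{Ke} R. Kellerhals, \emph{Volumes in hyperbolic $5$-space}, Geom. Funct. Anal. \textbf{5} (1995), 640--667.

\bibitem[Kh]{Kh} A. Khovanskii, \emph{Topological Galois theory}, Springer Monographs in Mathematics, Springer, 2014.

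\bibitem[La]{La} J.~B. Lasserre, \emph{Integration on a convex polytope}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2433--2441.

\bibitem[Le]{Le} L. Lewin, \emph{Polylogarithms and associated functions}, North-Holland, 1981.

\bibitem[RSVV]{RSVV} L. Ren, M. Spradlin, C. Vergu and A. Volovich, \emph{One-loop integrals from volumes of orthoschemes}, J. High Energy Phys. \textbf{05} (2024), 104.

\bibitem[Ro]{Ro} D. Robbins, \emph{Average distance between two points in a box}, Amer. Math. Monthly \textbf{85} (1978), 278.

\bibitem[Ru]{Ru} D. Rudenko, \emph{On the Goncharov depth conjecture and a formula for volumes of orthoschemes}, J. Amer. Math. Soc. \textbf{36} (2023), 1003--1060.

\bibitem[Wo]{Wo} Z. Wojtkowiak, \emph{The basic structure of polylogarithmic functional equations}, in: Structural properties of polylogarithms, Math. Surveys Monogr. 37, Amer. Math. Soc., 1991, 205--231.

\end{thebibliography}

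\end{document}
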